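\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lap}{\mathcal{L}}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\DeclareMathOperator{\poly}{poly}
\newcommand{\algbox}[1]{\centering\fbox{\begin{minipage}{0.95\textwidth}#1\end{minipage}}}

\title{Fully Dynamic Spectral Sparsifiers from Random Heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Abraham, Durfee, Koutis, Krinninger, and Peng: a $(1\pm\epsilon)$-spectral sparsifier with $n\cdot\poly(\log n,\epsilon^{-1})$ edges can be maintained under edge insertions and deletions in polylogarithmic amortized time, against an oblivious adversary.
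Our algorithm assigns small random integer heights to the vertices and samples an edge according to how often the heights of its endpoints differ by at least two.
It uses no spanners, clusterings, expander decompositions, or repeated sparsification, and the only non-elementary tool in its analysis is the matrix Chernoff bound.
The bounds also improve. In particular, the amortized update time is $O(\log^4 n)$, independently of $\epsilon$.
\end{abstract}

\section{Introduction}

A spectral sparsifier~\cite{ST11} is a sparse stand-in for a graph in computations with cuts, electrical flows, and Laplacian systems.
When the graph changes one edge at a time, we would like to repair the sparsifier much faster than we could recompute it.
Abraham, Durfee, Koutis, Krinninger, and Peng showed that this is possible. Their main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{ADK16}}]\label{thm:main}
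Let $G$ be an $n$-vertex graph with polynomially bounded weights whose edges are inserted and deleted by an oblivious adversary.
There is a randomized algorithm that spends amortized time $\poly(\log n,\epsilon^{-1})$ per update and, with high probability, maintains a $(1\pm\epsilon)$-spectral sparsifier of $G$ with $n\cdot\poly(\log n,\epsilon^{-1})$ edges.
\end{theorem}

Earlier proofs go through a substantial dynamic data structure, either a bundle of specially modified spanners or an expander decomposition.
In the proof given here, that data structure is replaced by one rule, applied in a random subgraph:
\begin{center}
A vertex that is above its random floor and has no higher neighbor moves down by one.
\end{center}
The resulting heights let us bound effective resistances, and a single round of sampling gives the sparsifier.
We prove Theorem~\ref{thm:main} in a quantitative form, Theorem~\ref{thm:precise}, that also implies the detailed bounds of~\cite[Theorem 4.1]{ADK16}.
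The two other results of that paper, on cut sparsifiers with worst-case update time and on bipartite flows, are not reproved here.

\section{Background}

\subsection{Dynamic Graph Algorithms}

Graphs are simple and undirected, on a fixed set $V$ of $n$ vertices, with positive weights $w_G(e)$.
We write $W$ for the largest weight divided by the smallest, and $\log$ for $\log_2$.
A \emph{decremental} algorithm is given a graph and then processes deletions.
A \emph{fully dynamic} algorithm starts from the empty graph and processes insertions and deletions; an initial graph can be loaded by inserting its edges.
Our algorithms store the sparsifier explicitly and report all changes to its edges and weights.

\subsection{Running Times and Success Probabilities}

As in~\cite{ADK16}, the adversary is \emph{oblivious}: the update sequence is fixed before any random choice is made.
The sequence may have any length.
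Our time bounds hold for all outcomes of the random choices.
Our guarantees on the sparsifier hold after each given update with probability at least $1-n^{-c}$, where $c\ge1$ is a parameter.
Replacing $c$ by $c+a$ makes them hold simultaneously over any $n^a$ updates.

We use two standard Chernoff bounds. If $X$ is a sum of independent indicators with mean $\mu$, and $\lambda>0$, then
\begin{equation}\label{eq:chernoff}
\prob{X\le\mu/2}\le e^{-\mu/8}
\qquad\text{and}\qquad
\prob{X\ge2\mu+\lambda}\le e^{-\lambda}.
\end{equation}

\subsection{Laplacians and Sampling}

For an edge $e=(u,v)$ let $b_e=\mathbf 1_u-\mathbf 1_v$.
The Laplacian of $G$ is $\lap_G=\sum_e w_G(e)\,b_eb_e^\top$, and the \emph{effective resistance} of $e$ is $R_G(e)=b_e^\top\lap_G^\dagger b_e$.
By Rayleigh's monotonicity law, adding edges or increasing weights never increases an effective resistance.

\begin{definition}
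A reweighted subgraph $H$ of $G$ is a \emph{$(1\pm\epsilon)$-spectral sparsifier} if $(1-\epsilon)\lap_H\preceq\lap_G\preceq(1+\epsilon)\lap_H$.
\end{definition}

We use the static sampling theorem of Spielman and Srivastava in the following form.
Appendix~\ref{apx:sampling} recalls its derivation from the matrix Chernoff bound.

\begin{theorem}[\cite{SS11,Tro12}]\label{thm:sampling}
Let $0<\epsilon\le1$ and $\lambda>0$.
Keep each edge $e$ of $G$ independently with probability $p_e\ge\min\{1,\,12\lambda\epsilon^{-2}w_G(e)R_G(e)\}$, and give it weight $w_G(e)/p_e$ if it is kept.
The result is a $(1\pm\epsilon)$-spectral sparsifier of $G$ with probability at least $1-2ne^{-\lambda}$.
\end{theorem}

\section{Overview and Related Work}

\paragraph{Related Work.}
Following Koutis~\cite{Kou14}, Abraham et al.~\cite{ADK16} remove a bundle of spanners from the graph, subsample the rest, and repeat.
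The output of each spanner algorithm determines the input of the next.
To keep changes from multiplying along this chain, they redesign the spanner of Baswana, Khurana, and Sarkar~\cite{BKS12} so that it is monotone, and they bound how often a vertex changes its cluster and its parent.
Forster and Goranci~\cite{FG19} obtained a simpler dynamic spanner by maintaining the random-shift clustering of Miller, Peng, and Xu~\cite{MPX13}.
Ghaffari and Koo~\cite{GK25} maintain bundles and sparsifiers in a parallel setting, again with a chain of spanners.

A second proof, by Bernstein et al.~\cite{BBP22}, samples inside expanders.
Its sampling step is simple, but it rests on expander decomposition and expander pruning~\cite{SW19}.
The recent algorithm of Probst Gutenberg, Yeh, and Z\"ocklein~\cite{PYZ26}, which even tolerates an adaptive adversary, is built on the same reduction to expanders.

The work closest to ours is static.
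Kapralov and Panigrahy~\cite{KP12} bound the resistance of an edge by checking whether its endpoints stay close in random subgraphs.
Baumann and Z\"ocklein~\cite{BZ26} carry out this check in parallel, with work independent of $\epsilon$.
At each of a geometric sequence of sampling rates, they compute low-diameter decompositions of $O(\log n)$ random subgraphs and count how often the endpoints share a cluster.
Our static scheme has the same outline, with a different test.

\paragraph{Sparsification Framework.}
Sample a subgraph $S$ at rate $q$.
Give each vertex $s$ a geometric random shift $\delta(s)$, and let the height of $v$ be $\max_s(\delta(s)-d_S(s,v))$.
This is the shifted distance of~\cite{MPX13}, except that we forget which $s$ attains the maximum and so have no clusters.
Call an edge of the original graph \emph{steep} if the heights of its endpoints differ by at least two.

Two facts make steepness useful.
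First, few edges are steep, because no edge of $S$ is steep and there are few possible height functions.
This is the ``Occam's razor'' union bound of learning theory~\cite{BEHW87}, and it replaces the spanner-based bound on the sum of the estimates in~\cite{KP12,BZ26}.
Second, an edge of resistance $\Omega(q\log n)$ is steep with constant probability.
Its endpoints are likely to be far apart in $S$, as observed in~\cite{KP12}, and far-apart vertices are likely to get well-separated heights.
The last step uses the gap between the two largest shifted values, as in~\cite{MPX13}.

\paragraph{Towards a Dynamic Algorithm.}
Under deletions a height can only fall, and it has only $O(\log n)$ possible values.
We can therefore afford to rescan all edges at a vertex whenever it moves.
This is the method of Even and Shiloach~\cite{ES81}, which~\cite{FG19} also applies to shifted distances.
Because we keep no clusters, there are no cluster changes to bound.
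Because every test runs on the input graph itself, there is no chain of data structures.
Insertions are handled by the logarithmic method of Bentley and Saxe~\cite{BS80}, as they are in~\cite{BKS12,ADK16}.

\section{Dynamic Spectral Sparsifier}

We prove the following form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:precise}
For all $0<\epsilon\le1$ and $c\ge1$ there is a fully dynamic algorithm with amortized update time $O(c\log^4n)$ that maintains a reweighted subgraph $H$ of $G$ with the following property.
After any given update of an oblivious adversary, with probability at least $1-n^{-c}$, the graph $H$ is a $(1\pm\epsilon)$-spectral sparsifier of $G$ with
\[
O\bigl(c\,n\,\epsilon^{-2}\log^4n\,\log\log n\,\log(2W)\bigr)
\]
edges, and its weights are within a factor $nW$ of each other.
\end{theorem}

For comparison, \cite[Theorem 4.1]{ADK16} has a parameter $1\le\rho\le m$, where $m$ bounds the number of edges.
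It gives update time $O(c\epsilon^{-2}\log^3\rho\log^6n)$ and size $O(cn\epsilon^{-2}\log^3\rho\log^5n\log W+m/\rho)$, with $\log W$ understood to be at least $1$.
Our bounds imply these for every $\rho\ge2$, and for $\rho<2$ one can take $H=G$.

Throughout this section we set
\[
\lambda=\lceil(c+6)\ln n\rceil,\qquad
D=\lceil\log n\rceil+4,\qquad
k=\lceil\log(6Dn)\rceil .
\]
We assume $n\ge\max\{16,\lambda\}$, since otherwise $G$ has $O(cn\log n)$ edges and we can take $H=G$.

\subsection{Heights and Steep Edges}

The procedure \textsc{Test} in Figure~\ref{fig:test} ignores the edge weights.
Accordingly, $d_S$ counts edges (it is $\infty$ between different components), and $R(e)$ denotes the effective resistance of $e$ in the unweighted version of $G$.

\begin{figure}[ht]
\algbox{
\textsc{Test}$(G,q)$
\begin{enumerate}
\item Form $S$ by including each edge of $G$ independently with probability $q$.
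\item For each $s\in V$ independently, draw $\gamma(s)$ with $\prob{\gamma(s)=j}=2^{-j-1}$ for $j=0,1,2,\dots$, and set $\delta(s)\gets\min\{\gamma(s),D\}$.
\item The \emph{height} of a vertex $v$ is $h(v)=\max_{s\in V}\bigl(\delta(s)-d_S(s,v)\bigr)$.
\item An edge $(u,v)$ of $G$ is \emph{steep} if $|h(u)-h(v)|\ge2$.
\end{enumerate}}
\caption{A test of rate $q$.}
\label{fig:test}
\end{figure}

Every height is an integer with $0\le\delta(v)\le h(v)\le D$.
By the triangle inequality, no edge of $S$ is steep.

\begin{lemma}\label{lem:few}
Let $M=n\ln(D+1)+n$.
With probability at least $1-e^{-n}$, a test of rate $q$ has at most $M/q$ steep edges.
\end{lemma}

\begin{proof}
Fix a function $f\colon V\to\{0,\dots,D\}$ that changes by at least $2$ across more than $M/q$ edges of $G$.
If $h=f$, then $S$ contains none of these edges, which has probability at most $(1-q)^{M/q}\le e^{-M}$.
There are at most $(D+1)^n$ choices of $f$, and $(D+1)^ne^{-M}=e^{-n}$.
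\end{proof}

\begin{lemma}\label{lem:far}
Fix $S$ and vertices $u,v$ with $d_S(u,v)>3D$.
Then $|h(u)-h(v)|\ge2$ with probability at least $1/5$ over the choice of $\gamma$.
\end{lemma}

\begin{proof}
Give each vertex $s$ the \emph{score} $\gamma(s)-\min\{d_S(s,u),d_S(s,v)\}$.
The highest score is nonnegative, because the score of $u$ is.
Say that $s$ \emph{leads} if its score exceeds every other score by at least $2$.

Given an outcome $\gamma$, take the first vertex of highest score, in some fixed order, and add $2$ to its $\gamma$-value.
That vertex leads in the new outcome, so the original outcome can be recovered from the new one.
This map is therefore injective, and it multiplies the probability of every outcome by $1/4$.
Hence some vertex leads with probability at least $1/4$.
Since $\prob{\gamma\ne\delta}\le n2^{-D-1}\le1/32$, with probability at least $1/5$ some vertex $s$ leads and $\gamma=\delta$.

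Suppose that this happens, and assume by symmetry that $d_S(s,u)\le d_S(s,v)$.
The score of $s$ is then $z=\delta(s)-d_S(s,u)$, so $h(u)\ge z$.
From $z\ge0$ we get $d_S(s,u)\le D$, and thus $d_S(s,v)>2D\ge d_S(s,u)+2$.
So the term of $s$ in the maximum defining $h(v)$ is at most $z-2$.
The term of any other vertex is at most its score, which is also at most $z-2$.
Therefore $h(v)\le z-2\le h(u)-2$.
\end{proof}

\begin{lemma}\label{lem:steep}
If $q\le R(e)/(6D)$, then $e$ is steep in a test of rate $q$ with probability at least $1/10$.
\end{lemma}

\begin{proof}
Let $e=(u,v)$ and $R=R(e)$.
Let $\lap$ and $\lap_S$ be the unweighted Laplacians of $G$ and $S$, and put $x=\lap^\dagger b_e$.
Then $x(u)-x(v)=R$ and $x^\top\lap x=R$, so $x^\top\lap_Sx$ has expectation $qR$.
If $S$ contains a path from $u$ to $v$ with at most $3D$ edges, then Cauchy--Schwarz along this path gives $x^\top\lap_Sx\ge R^2/(3D)$.
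By Markov's inequality this has probability at most $3Dq/R\le1/2$.
For every other $S$, Lemma~\ref{lem:far} applies.
\end{proof}

\subsection{Spectral Sparsification}

Call a graph \emph{nearly uniform} if its weights lie in $[w,2w]$ for some $w>0$.
Figure~\ref{fig:sparsify} gives the static algorithm for such graphs.

\begin{figure}[ht]
\algbox{
\textsc{Steep-Sparsify}$(G)$
\begin{enumerate}
\item For each $i=1,\dots,k$, run $80\lambda$ copies of \textsc{Test}$(G,2^{-i})$. All tests are independent.
\item For each edge $e$, let $\sigma(e)$ be the sum of the rates of the tests in which $e$ is steep, and set $p_e\gets\min\{1,\,72D\lceil\epsilon^{-2}\rceil\,\sigma(e)\}$.
\item For each edge $e$, draw an independent uniform $U_e\in[0,1)$. If $U_e<p_e$, put $e$ into $H$ with weight $w_G(e)/p_e$.
\end{enumerate}}
\caption{The sparsifier. Each $p_e$ is a multiple of $2^{-k}$, so only the first $k$ bits of $U_e$ are needed.}
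\label{fig:sparsify}
\end{figure}

\begin{lemma}\label{lem:static}
Let $G$ be nearly uniform.
With probability at least $1-n^{-c-2}$, the output $H$ of \textsc{Steep-Sparsify} is a $(1\pm\epsilon)$-spectral sparsifier of $G$ with $O(cn\epsilon^{-2}\log^3n\log\log n)$ edges, and each of its edges satisfies $w_G(e)\le w_H(e)\le n\,w_G(e)$.
\end{lemma}

\begin{proof}
Fix an edge $e$.
Rayleigh's law gives $w_G(e)R_G(e)\le2R(e)$.
Comparing with the complete graph and with the single edge $e$, it also gives $2/n\le R(e)\le1$.
Hence one of the rates $q\in\{2^{-1},\dots,2^{-k}\}$ satisfies
\[
\frac{R(e)}{12D}<q\le\frac{R(e)}{6D}.
\]
By Lemma~\ref{lem:steep}, the expected number of tests of this rate in which $e$ is steep is at least $8\lambda$.
By~\eqref{eq:chernoff}, the actual number is at least $4\lambda$, except with probability $e^{-\lambda}$.
In that case $\sigma(e)\ge\lambda R(e)/(3D)$, and so
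\begin{equation}\label{eq:lower}
p_e\ \ge\ \min\{1,\,24\lambda\epsilon^{-2}R(e)\}\ \ge\ \min\{1,\,12\lambda\epsilon^{-2}w_G(e)R_G(e)\}.
\end{equation}
The first inequality also shows that $p_e\ge1/n$.

By Lemma~\ref{lem:few}, each test contributes at most $M$ to $\sum_e\sigma(e)$, except with probability $e^{-n}\le e^{-\lambda}$.
If all $80\lambda k$ tests obey this bound, then
\begin{equation}\label{eq:upper}
\sum_ep_e\ \le\ 72D\lceil\epsilon^{-2}\rceil\cdot80\lambda k\cdot M\ =\ O(cn\epsilon^{-2}\log^3n\log\log n).
\end{equation}

Condition on any outcome of the tests for which~\eqref{eq:upper} holds and~\eqref{eq:lower} holds for all edges.
The numbers $U_e$ are independent of the tests.
Thus Theorem~\ref{thm:sampling} shows that $H$ is a $(1\pm\epsilon)$-spectral sparsifier, and~\eqref{eq:chernoff} shows that it has at most $2\sum_ep_e+\lambda$ edges, except with probability $(2n+1)e^{-\lambda}$.
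The claim on the weights follows from $1/n\le p_e\le1$.
Since $k,\lambda\le n$ and $n\ge16$, the total failure probability is at most
$(n^2+80\lambda k+2n+1)e^{-\lambda}\le n^4e^{-\lambda}\le n^{-c-2}$.
\end{proof}

\subsection{Decremental Heights}

We now run one test while edges are deleted.
The sample $S$ and the shifts $\delta$ are drawn once, at the start.
An edge deleted from $G$ is also removed from $S$.

\begin{lemma}\label{lem:heights}
If $G$ initially has $m\ge1$ edges, then the set of steep edges of a test can be maintained under any sequence of deletions in total time $O(mD)$, including initialization.
\end{lemma}

\begin{proof}
Initially isolated vertices affect no other height, so we store only the remaining vertices, of which there are at most $2m$.
Each has a label $g(v)$, initially $D$.
Call $v$ \emph{loose} if $g(v)>\delta(v)$ and no neighbor of $v$ in $S$ has a larger label.
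At the start and after each deletion, we repeatedly decrease the label of a loose vertex by one, until no vertex is loose.
We claim that $g=h$ whenever this loop stops.

First, $g\ge h$ at all times.
This holds initially, and a deletion can only decrease $h$.
It remains to check that a loose vertex $v$ has $h(v)<g(v)$.
This is clear if $h(v)=\delta(v)$.
Otherwise the maximum defining $h(v)$ is attained at some $s\ne v$.
The neighbor $u$ of $v$ on a shortest path to $s$ in $S$ then satisfies $h(v)<h(u)\le g(u)\le g(v)$.

Second, suppose that no vertex is loose.
Starting from any $v$, move along edges of $S$ to larger labels for as long as possible.
The walk ends at a vertex $s$ with $g(s)\le\delta(s)$, and the label rises by at least one in each step.
Hence $g(v)\le\delta(s)-d_S(s,v)\le h(v)$, which proves the claim.

To implement the loop, store for each vertex the number of its neighbors in $S$ with a larger label, and keep a list of the loose vertices.
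A deletion updates this information in constant time.
When $g(v)$ decreases, one scan of the edges of $G$ at $v$ updates the counters, the list, and the record of which edges have labels differing by at least $2$.
Each label decreases at most $D$ times, so the total time is $O(D\sum_v\deg(v))=O(mD)$, where the degrees are those of the initial graph.
\end{proof}

\subsection{Decremental Spectral Sparsifier}

\begin{lemma}\label{lem:decremental}
Given a nearly uniform graph $G$ with $m\ge1$ edges, we can maintain a graph $H$ under deletions in total time $O(cm\log^3n)$, including initialization.
After any given deletion of an oblivious adversary, and also initially, $H$ has the guarantees of Lemma~\ref{lem:static} for the current graph.
\end{lemma}

\begin{proof}
Make all random choices of \textsc{Steep-Sparsify} at the start, and maintain its $80\lambda k$ tests by Lemma~\ref{lem:heights}.
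When an edge $e$ becomes or ceases to be steep in a test, update $\sigma(e)$, $p_e$, and the presence and weight of $e$ in $H$, in constant time.
When an edge is deleted from $G$, remove it from $H$.
The total time is $O(\lambda k\cdot mD)=O(cm\log^3n)$.

After each deletion, $H$ is exactly the output of \textsc{Steep-Sparsify} on the current graph with the stored random choices.
The current graph does not depend on these choices, so Lemma~\ref{lem:static} applies.
\end{proof}

\subsection{From Decremental to Fully Dynamic}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Group the edges into classes according to $\lfloor\log w_G(e)\rfloor$.
Each class is nearly uniform, and at most $\log W+2$ classes are nonempty.
We partition each class into \emph{pieces} $E_0,\dots,E_{\lceil2\log n\rceil}$, run the algorithm of Lemma~\ref{lem:decremental} on every nonempty piece, and let $H$ be the union of the outputs.

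A deletion is passed to the piece that contains the edge.
To insert an edge $e$, find in its class the least $j$ for which $F=\{e\}\cup E_0\cup\dots\cup E_j$ has at most $2^j$ edges.
Such a $j$ exists because $G$ has fewer than $n^2$ edges.
Empty $E_0,\dots,E_{j-1}$, set $E_j\gets F$, and start a new decremental instance on $E_j$ with fresh randomness.

The new instance costs $O(c|F|\log^3n)$ time over its whole life, including the removal of its output when it is discarded.
By the minimality of $j$, more than half of the edges of $F$ are new or come from a piece of smaller index.
We charge $O(c\log^3n)$ to each of those edges.
The index of an edge never decreases, so an edge is charged $O(\log n)$ times between its insertion and its deletion.
Finding $j$ and locating edges with search trees add only lower-order terms.
The amortized update time is therefore $O(c\log^4n)$.

The pieces are determined by the update sequence alone, so every instance faces an oblivious adversary.
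At a given time fewer than $n^2$ pieces are nonempty, and so with probability at least $1-n^{-c}$ all of them have the guarantees of Lemma~\ref{lem:static}.
Adding their Laplacian inequalities shows that $H$ is a $(1\pm\epsilon)$-spectral sparsifier of $G$.
Adding their sizes, over $O(\log n\log(2W))$ pieces, gives the size bound.
Finally, every weight has been multiplied by a factor between $1$ and $n$, so the weights of $H$ are within a factor $nW$ of each other.
\end{proof}

\appendix

\section{Proof of the Sampling Theorem}\label{apx:sampling}

We include the standard argument in order to fix the constants.
It uses the matrix Chernoff bound~\cite[Theorem 1.1]{Tro12} in its usual simplified form.
Let $Y_1,\dots,Y_N$ be independent random $d\times d$ matrices with $0\preceq Y_i\preceq\beta I$ and $\sum_i\mathbb E\,Y_i=I$, and let $0\le\eta\le1$.
Then all eigenvalues of $\sum_iY_i$ lie in $[1-\eta,1+\eta]$ with probability at least $1-2d\exp(-\eta^2/(3\beta))$.

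\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Work in the image of $\lap_G$, which has dimension less than $n$, and put $y_e=\sqrt{w_G(e)}\,\lap_G^{\dagger/2}b_e$.
Then $\sum_ey_ey_e^\top=I$ and $\|y_e\|^2=w_G(e)R_G(e)\le1$.
Set $\beta=\epsilon^2/(12\lambda)$.
An edge with $p_e<1$ contributes the summand $y_ey_e^\top/p_e$ if it is kept and $0$ otherwise; this has norm at most $\beta$.
An edge with $p_e=1$ contributes $y_ey_e^\top$, which we split into $\lceil1/\beta\rceil$ equal deterministic summands.
The sum of all summands is $\lap_G^{\dagger/2}\lap_H\lap_G^{\dagger/2}$, where $H$ is the sampled graph.
With $\eta=\epsilon/2$ we obtain
\[
(1-\epsilon/2)\lap_G\preceq\lap_H\preceq(1+\epsilon/2)\lap_G
\]
with probability at least $1-2ne^{-\lambda}$.
For $\epsilon\le1$ this implies $(1-\epsilon)\lap_H\preceq\lap_G\preceq(1+\epsilon)\lap_H$.
\end{proof}

\end{document}
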